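\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\title{Dimension functions of C$^*$-algebras without matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Her}{\mathrm{Her}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\LDF}{\mathrm{LDF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We prove that every subadditive rank function on a C$^*$-algebra extends uniquely to a dimension function on the matrices over it. Blackadar and Handelman obtained this in 1982 for lower semicontinuous functions, by way of AW$^*$-algebras. As a consequence, the whole simplex of dimension functions of a unital C$^*$-algebra is described by three conditions inside the algebra. We also show that subadditivity is automatic for a large class of algebras and continuous fields.
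\end{abstract}

\maketitle

\section*{Introduction}

A dimension function on a C$^*$-algebra $A$, in the sense of Cuntz \cite{Cu}, measures the size of the support of every positive matrix over $A$. Matrices of all sizes enter the definition, so that supports can be added freely. Blackadar and Handelman \cite{BH} also considered \emph{rank functions}, which are defined on $A$ alone. These are monotone under comparison and additive on orthogonal elements. A rank function $D$ is \emph{subadditive} if $D(a+b)\leq D(a)+D(b)$ for all positive $a$ and $b$, which is clearly necessary for $D$ to come from a dimension function.

One of the main theorems of \cite{BH} is that this condition is also sufficient when $D$ is lower semicontinuous (see \cite[Section II.3]{BH}). Its best known consequence is that a quasitrace which extends to $2\times 2$ matrices extends to all matrices \cite[II.4.1]{BH}. The proof maps $A$ into a finite AW$^*$-algebra and appeals to Berberian's theorem on matrices over AW$^*$-algebras. This method only sees the values of $D$ on the cut-downs $(a-\epsilon)_+$, and in general these do not determine $D(a)$.

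Much less has been known without lower semicontinuity. Blackadar and Handelman conjectured that the set $\DF(A)$ of all normalized dimension functions is a simplex in which the lower semicontinuous ones are dense. Antoine, Bosa, Perera and Petzka \cite{ABPP} verified both statements for several classes of continuous fields. Density was later proved under finite radius of comparison \cite{DS}, and the simplex property under stable rank one \cite{APRT}. Recently Liu and Zhang \cite{LZ} have shown that $\DF(A)$ is always a Choquet simplex (or empty), whereas density turns out to fail in general \cite[Section 6]{Ma}. Thus arbitrary dimension functions cannot be reached from quasitraces, even by approximation. All of these results concern functions that are already defined on every matrix algebra over $A$.

Here we remove lower semicontinuity from the extension theorem, for all C$^*$-algebras. Theorem \ref{main} states that a map $D\colon A_+\to[0,\infty)$ is the restriction of a dimension function if and only if
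\begin{enumerate}[{\rm (i)}]
\item $D(x^*x)=D(xx^*)$ for all $x$, and $D(a)\leq D(b)$ when $a\in\overline{bAb}$;
\item $D(a+b)=D(a)+D(b)$ when $ab=0$; and
\item $D(a+b)\leq D(a)+D(b)$ for all $a$ and $b$;
\end{enumerate}
and that the dimension function is then unique. We know of no earlier proof of either existence or uniqueness in this generality. No AW$^*$-algebras are used, so the argument also gives an elementary proof of the theorem of Blackadar and Handelman.

Let us describe the two main steps. The first shows that the inequalities between $2\times 2$ diagonal matrices imply all others. To this end we define a conditional rank $r(a\,|\,b)$, which measures the part of $a$ on which $b$ is negligible, through the positive parts of the elements $a-Mb-\epsilon s$. Although $a$ and $b$ are matrices of arbitrary size, the identity
\[
r(a\,|\,b)+r(a'\,|\,a+b)=r(a'\,|\,b)+r(a\,|\,a'+b)
\]
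can be deduced from inequalities with two terms on each side. The conclusion follows by an exchange argument, modelled on the chain rule for entropy and on the Jordan--H\"older theorem.

The second step derives the $2\times 2$ inequalities from subadditivity. We show that a subadditive rank function splits along certain ideals that need not be closed. An extreme one is therefore determined by the ideal of any element of non-zero rank. If some square-zero element has non-zero rank, then $A$ has room for the $2\times 2$ matrices over its support, and the first step applies there. This use of a small hereditary subalgebra goes back to \cite{BH}; see also \cite[Section 1.1]{BR}. Otherwise the rank function only takes the values $0$ and $1$, and a direct computation is possible.

Section \ref{sec:rank} collects what we need on positive parts and rank functions. The two steps are carried out in Sections \ref{sec:exchange} and \ref{sec:extension}. In Section \ref{sec:appl} we draw consequences for the simplex $\DF(A)$ and for continuous fields.

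\section{Positive parts and rank functions}\label{sec:rank}

In this section we fix a comparison relation and record how it interacts with positive parts of self-adjoint matrices. The statements are versions of Sylvester's law of inertia. Throughout, $A$ is a C$^*$-algebra, not necessarily unital.

For $b\in M_n(A)_+$, put $\Her(b)=\overline{bM_n(A)b}$. Given $a\in M_m(A)_+$, we write $a\sq b$ if there is $x\in M_{n,m}(A)$ with $x^*x=a$ and $xx^*\in\Her(b)$. We write $a\asymp b$ if $a\sq b$ and $b\sq a$. This is Blackadar's comparison relation, which corresponds to embedding of the associated Hilbert modules (see \cite[Section 4]{ORT}). It is transitive and compatible with direct sums, and it implies Cuntz subequivalence, denoted by $a\preceq b$. The following standard facts will be used without comment.
\begin{itemize}
\item If $a\in\Her(b)$, and in particular if $a\leq Cb$ for a scalar $C$, then $a\sq b$. Hence $a\asymp\lambda a\asymp a^k$ for $\lambda>0$ and $k\geq 1$.
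\item We have $x^*x\asymp xx^*$ and $x^*bx\sq b$.
\item We have $a+b\sq a\oplus b$, and $a+b\asymp a\oplus b$ if $ab=0$.
\item For matrices over a hereditary subalgebra $B$ of $A$, the relation $\sq$ is the same whether it is computed over $B$ or over $A$.
\end{itemize}

\begin{lemma}\label{basic}
The following hold for matrices over $A$.
\begin{enumerate}[{\rm (i)}]
\item If $a\sq b_1\oplus\dots\oplus b_n$, then $a=\sum_j x_j^*x_j$ with $x_jx_j^*\in\Her(b_j)$. In particular, $a=\sum_j a_j$ with $0\leq a_j\sq b_j$.
\item If $a_1\oplus\dots\oplus a_n\sq b$, then there are pairwise orthogonal $b_j\in\Her(b)_+$ with $b_j\asymp a_j$.
\item If $h$ is self-adjoint and $0\leq c\leq x^*hx$, then $c\sq h_+$.
\item If $h,k_1,\dots,k_n$ are self-adjoint and $h\leq \sum_j k_j$, then $h_+\sq (k_1)_+\oplus\dots\oplus(k_n)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $x_1,\dots,x_n$ be the block rows of a matrix $x$ implementing the comparison. Then $x_jx_j^*$ is a diagonal block of $xx^*$, so it lies in $\Her(b_j)$.

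(ii): Let $x_1,\dots,x_n$ be the block columns of such a matrix, and put $b_j=x_jx_j^*$. We have $b_j\leq xx^*$, and $x_i^*x_j=0$ for $i\neq j$.

(iii): We have $c\leq x^*h_+x\sq h_+$.

(iv): With $k=\sum_j(k_j)_+$, we have $h_+^3=h_+hh_+\leq h_+kh_+\sq k$.
\end{proof}

\begin{lemma}\label{pencil}
Let $a,b\in M_n(A)_+$, and put $h_t=a-tb$. For $0<t<u$ we have:
\begin{enumerate}[{\rm (i)}]
\item $(h_u)_+\sq(h_t)_+\sq a$ and $(h_t)_-\sq b$;
\item $a+b\sq (h_t)_+\oplus b$;
\item $(h_u)_+\oplus(h_u)_-\sq a+b\sq (h_t)_+\oplus(h_u)_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{basic}(iv), and (ii) from $a\leq (h_t)_++tb$. The first relation in (iii) holds because $h_u\in\Her(a+b)$. For the second, note that
\[
(u-t)b=h_t-h_u\leq (h_t)_++(h_u)_-\,.
\]
Together with $a\leq (h_t)_++tb$, this bounds $a+b$ by a multiple of $(h_t)_++(h_u)_-$.
\end{proof}

\begin{definition}
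A \emph{rank function} on $A$ is a map $D\colon A_+\to[0,\infty)$ such that $D(a)\leq D(b)$ if $a\sq b$, and $D(a+b)=D(a)+D(b)$ if $ab=0$. It is \emph{subadditive} if $D(a+b)\leq D(a)+D(b)$ for all $a,b\in A_+$.

A \emph{dimension function} on $A$ is a map $d\colon M_\infty(A)_+\to[0,\infty)$ such that $d(a)\leq d(b)$ if $a\preceq b$, and $d(a\oplus b)=d(a)+d(b)$ for all $a$ and $b$.
\end{definition}

The subadditive rank functions are exactly the maps that satisfy (i)--(iii) in the Introduction. The rank functions of \cite[Definition I.1.2]{BH} are in addition normalized and monotone for $\preceq$, so they are included in our definition. Every dimension function restricts to a subadditive rank function.

\begin{lemma}\label{generic}
Let $D$ be a rank function on $A$. The following hold for elements of $A_+$.
\begin{enumerate}[{\rm (i)}]
\item If $a_1\oplus\dots\oplus a_n\sq b$, then $\sum_jD(a_j)\leq D(b)$.
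\item If $D$ is subadditive and $a\sq b_1\oplus\dots\oplus b_n$, then $D(a)\leq\sum_jD(b_j)$.
\item If $D$ is subadditive, then for given $a$ and $b$ and all but countably many $t>0$,
\begin{equation}\label{eq:generic}
D(a+b)=D((a-tb)_+)+D((a-tb)_-)\,.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{basic}. For (iii), put $f(t)=D((a-tb)_+)$ and $g(t)=D((a-tb)_-)$. By Lemma \ref{pencil}, $f$ is non-increasing and
\[
f(u)+g(u)\leq D(a+b)\leq f(t)+g(u)\qquad (0<t<u)\,.
\]
So \eqref{eq:generic} holds at every point where $f$ is continuous.
\end{proof}

To return from $\sq$ to $\preceq$ we use the following factorization of Liu and Zhang \cite[Proposition 3.2]{LZ}: if $a$ and $b$ are positive matrices over a unital C$^*$-algebra and $a\preceq b$, then $a^{\oplus n}\sq b^{\oplus(n+1)}$ for every $n\geq1$. This also holds without a unit, since a matrix $x$ over the unitization has entries in $A$ as soon as $x^*x$ does.

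\begin{lemma}\label{cuntz}
If $d\colon M_\infty(A)_+\to[0,\infty)$ is additive on direct sums and monotone for $\sq$, then $d$ is a dimension function.
\end{lemma}

\begin{proof}
If $a\preceq b$, then $n\,d(a)\leq(n+1)\,d(b)$ for all $n$.
\end{proof}

\section{Conditional ranks and the exchange identity}\label{sec:exchange}

We say that a map $D\colon A_+\to[0,\infty)$ with $D(0)=0$ satisfies the \emph{four-term inequality} if
\begin{equation}\label{eq:four}
a_1\oplus a_2\sq b_1\oplus b_2\quad\Longrightarrow\quad D(a_1)+D(a_2)\leq D(b_1)+D(b_2)
\end{equation}
for all $a_1,a_2,b_1,b_2\in A_+$. The aim of this section is to prove that such a map extends to a dimension function. We begin with two comparisons that do not involve $D$.

\begin{lemma}\label{upper}
Let $a,a',b,s\in M_m(A)_+$ and $M_1,M_2,\epsilon_1,\epsilon_2>0$. Put $M=M_2+(M_2+1)M_1$ and $\epsilon=\epsilon_2+(M_2+1)\epsilon_1$. Then
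\[
(a+a'-Mb-\epsilon s)_+\sq (a'-M_1b-\epsilon_1s)_+\oplus(a-M_2(a'+b)-\epsilon_2s)_+\,.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{basic}(iv) to the identity
\[
a+a'-Mb-\epsilon s=(M_2+1)(a'-M_1b-\epsilon_1s)+(a-M_2(a'+b)-\epsilon_2s)\,.\qedhere
\]
\end{proof}

In the opposite comparison it is important that $\epsilon$ does not depend on $M$.

\begin{lemma}\label{lower}
Let $a,a',b,s\in M_m(A)_+$ with $a\leq s$ and $a'\leq s$. Let $0<\delta\leq1$ and $M>0$. Put $\epsilon=\delta^2/150$, and let $N\geq\max\{4/\delta^2,M/\epsilon\}$. Then
\[
(a-Nb-\delta s)_+\oplus(a'-N(a+b)-\delta s)_+\sq(a+a'-Mb-\epsilon s)_+\,.
\]
\end{lemma}

\begin{proof}
Denote the two summands on the left by $k$ and $k'$, and put $h=a+a'-Mb-\epsilon s$. Represent $M_m(A)$ faithfully on a Hilbert space. For positive $c$, consider the seminorm $|\xi|_c=\la c\xi,\xi\ra^{1/2}$.

Given vectors $\xi$ and $\xi'$, put $u=k\xi$, $v=k'\xi'$ and $w=u+v$, and set
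\[
\alpha=|u|_s\,,\qquad\beta=|v|_s\,,\qquad\rho=|w|_{a+a'}\,.
\]
Since $g_+gg_+=g_+^3$ for any self-adjoint $g$, and since $a,a'\leq s$, we have
\begin{align}
N|u|_b^2+\delta\alpha^2+\la k^3\xi,\xi\ra&=|u|_a^2\leq\alpha^2\,,\label{eq:u}\\
N|v|_a^2+N|v|_b^2+\delta\beta^2+\la k'^3\xi',\xi'\ra&=|v|_{a'}^2\leq\beta^2\,.\label{eq:v}
\end{align}
In particular $|v|_a\leq\beta/\sqrt N\leq\delta\beta/2$. The triangle inequality gives
\[
\sqrt\delta\,\alpha\leq|u|_a\leq\rho+\tfrac12\delta\beta\,,\qquad
\sqrt\delta\,\beta\leq|v|_{a'}\leq\rho+|u|_{a'}\leq\rho+\alpha\,.
\]
Thus $\delta\beta\leq\rho+\sqrt\delta\,\alpha\leq2\rho+\frac12\delta\beta$, whence $\delta\beta\leq4\rho$. It follows that $\delta\alpha\leq\sqrt\delta\,\alpha\leq3\rho$, and so $\delta(\alpha+\beta)\leq7\rho$.

We also have $|w|_s\leq\alpha+\beta$ and, by \eqref{eq:u} and \eqref{eq:v}, $|w|_b\leq(\alpha+\beta)/\sqrt N$. Therefore
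\[
\la hw,w\ra\geq\Big(\frac{\delta^2}{49}-\frac MN-\epsilon\Big)(\alpha+\beta)^2
\geq\epsilon(\alpha^2+\beta^2)\geq\epsilon\big(\la k^3\xi,\xi\ra+\la k'^3\xi',\xi'\ra\big)\,.
\]
This says that $x^*hx\geq\epsilon(k^3\oplus k'^3)$ for the row $x=(k\ \ k')$. Lemma \ref{basic}(iii) now yields $k\oplus k'\sq h_+$.
\end{proof}

For the rest of this section, let $D$ satisfy \eqref{eq:four}. Taking $a_2=b_2=0$ shows that $D$ is monotone for $\sq$. Call a positive matrix $a$ \emph{narrow} if $a\sq c$ for some $c\in A_+$. Then $a\asymp c'$ for some $c'\in A_+$, and we put $D(a)=D(c')$. This is well defined, and \eqref{eq:four} remains true for narrow matrices.

Fix $s\in M_m(A)_+$. For $a,b\in M_m(A)_+$ with $a$ narrow, define the \emph{conditional rank}
\[
r(a\,|\,b)=\sup_{\epsilon>0}\ \inf_{M>0}\ D\big((a-Mb-\epsilon s)_+\big)\,.
\]
By Lemma \ref{basic}(iv), we have $(a-Mb-\epsilon s)_+\sq a$, and the value of $D$ on this narrow matrix is non-increasing in $M$ and in $\epsilon$. Thus $0\leq r(a\,|\,b)\leq D(a)$. Note that $r(a\,|\,b)=0$ if $a\leq b$, and that $b$ is not required to be narrow.

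\begin{proposition}\label{exchange}
Let $a,a',b\in M_m(A)_+$, where $a$ and $a'$ are narrow, $a\leq s$ and $a'\leq s$. Then
\[
r(a\,|\,b)+r(a'\,|\,a+b)=r(a'\,|\,b)+r(a\,|\,a'+b)\,.
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to prove that the left-hand side is at most the right-hand side, which we denote by $R$. Let $0<\delta\leq1$ and $\eta>0$. Put $\epsilon=\delta^2/150$ and $\epsilon_2=\epsilon/2$, and choose $M_2$ such that
\[
D\big((a-M_2(a'+b)-\epsilon_2s)_+\big)\leq r(a\,|\,a'+b)+\eta\,.
\]
Next put $\epsilon_1=\epsilon_2/(M_2+1)$, and choose $M_1$ such that
\[
D\big((a'-M_1b-\epsilon_1s)_+\big)\leq r(a'\,|\,b)+\eta\,.
\]
Let $M=M_2+(M_2+1)M_1$, and take $N$ as in Lemma \ref{lower}. That lemma, followed by Lemma \ref{upper}, compares two direct sums of two narrow matrices each. By \eqref{eq:four},
\[
D\big((a-Nb-\delta s)_+\big)+D\big((a'-N(a+b)-\delta s)_+\big)\leq R+2\eta\,.
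\]
Replace each term on the left by its infimum over $N$, and then let $\eta$ and $\delta$ tend to zero.
\end{proof}

\begin{proposition}\label{manyterms}
If $a_1,\dots,a_m,b_1,\dots,b_n\in A_+$ satisfy $a_1\oplus\dots\oplus a_m\sq b_1\oplus\dots\oplus b_n$, then $\sum_iD(a_i)\leq\sum_jD(b_j)$.
\end{proposition}

\begin{proof}
Take $s=a_1\oplus\dots\oplus a_m$. Let $p_i\in M_m(A)$ have $a_i$ in position $(i,i)$ and zeros elsewhere, so that $s=\sum_ip_i$. By Lemma \ref{basic}(i) we also have $s=\sum_jq_j$ with $0\leq q_j\sq b_j$. The $m+n$ matrices $p_i$ and $q_j$ are narrow and bounded by $s$. For an ordering $c_1,\dots,c_{m+n}$ of them, consider
\[
S=\sum_{l=1}^{m+n}r(c_l\,|\,c_1+\dots+c_{l-1})\,.
\]
By Proposition \ref{exchange}, $S$ does not change when two consecutive matrices are interchanged. Hence it does not depend on the ordering.

List the $p_i$ first. The terms of the $q_j$ then vanish, because $q_j\leq s$. For $\epsilon<1$ we have
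\[
\big(p_i-M(p_1+\dots+p_{i-1})-\epsilon s\big)_+=(1-\epsilon)p_i\asymp a_i\,,
\]
so $S=\sum_iD(a_i)$. Now list the $q_j$ first. The terms of the $p_i$ vanish, and $S\leq\sum_jD(q_j)\leq\sum_jD(b_j)$.
\end{proof}

\begin{theorem}\label{twobytwo}
Let $D\colon A_+\to[0,\infty)$ satisfy $D(0)=0$ and the four-term inequality. Then $D$ extends to a unique dimension function $d$, given by
\begin{equation}\label{eq:formula}
d(a)=\sup\Big\{\sum_iD(c_i)\ \Big|\ \bigoplus_ic_i\sq a\Big\}=\inf\Big\{\sum_iD(c_i)\ \Big|\ a\sq\bigoplus_ic_i\Big\}\,,
\end{equation}
where $(c_i)$ runs over the finite families in $A_+$.
\end{theorem}

\begin{proof}
Denote the supremum by $d_*(a)$ and the infimum by $d^*(a)$. If $a\in M_n(A)_+$ and $e_{jj}$ are the diagonal matrix units, then $a=\sum_ja^{1/2}e_{jj}a^{1/2}$ and $a^{1/2}e_{jj}a^{1/2}\asymp a_{jj}$. So $d^*(a)$ is finite. Proposition \ref{manyterms} gives $d_*\leq d^*$, and hence both functions agree with $D$ on $A_+$. Both are monotone for $\sq$. On direct sums, $d_*$ is superadditive and $d^*$ is subadditive.

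We show that $d_*=d^*$ on $M_n(A)_+$ by induction on $n$. Write $a=c+b$, where $c=a^{1/2}e_{11}a^{1/2}$ and $b=a^{1/2}(1-e_{11})a^{1/2}$, and put $h_t=c-tb$. Here $c$ is narrow, and $b$ is $\asymp$-equivalent to an element of $M_{n-1}(A)_+$. The latter is then also true of $(h_u)_-\sq b$, so $d_*((h_u)_-)=d^*((h_u)_-)$. Lemma \ref{pencil}(iii) gives, for $0<t<u$,
\[
d^*(a)-d_*(a)\leq D((h_t)_+)-D((h_u)_+)\,.
\]
The function $t\mapsto D((h_t)_+)$ is non-increasing and non-negative. Taking $u=t+1$ and $t\to\infty$, we obtain $d^*(a)=d_*(a)$.

Thus $d=d_*=d^*$ is additive and monotone for $\sq$, and it is a dimension function by Lemma \ref{cuntz}. Any dimension function that extends $D$ lies between $d_*$ and $d^*$.
\end{proof}

In particular, every dimension function is determined by its values on $A_+$. Also, the restriction to $A$ of any rank function on $M_2(A)$ satisfies \eqref{eq:four}, so it extends to all matrices. This is the counterpart of \cite[II.4.1]{BH} without lower semicontinuity.

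\section{Subadditivity, ideals, and extreme points}\label{sec:extension}

We now prove that subadditive rank functions satisfy the four-term inequality. For $b\in A_+$, put
\[
I_b=\{z\in M_\infty(A)_+\mid z\sq b^{\oplus n}\text{ for some }n\}\,.
\]
This set is closed under sums and direct sums, and it is hereditary for $\sq$. We do not take its norm closure. Given a rank function $D$, define
\[
D_b(a)=\sup\{D(z)\mid z\in A_+\cap I_b,\ z\sq a\}\qquad(a\in A_+)\,.
\]
The supremum is unchanged if we require $z\in\Her(a)$. The next result is a decomposition of Lebesgue type. Its main content is that the remainder $D-D_b$ is monotone.

\begin{proposition}\label{split}
Let $D$ be a subadditive rank function on $A$, and let $b\in A_+$. Then $D_b$ and $D-D_b$ are subadditive rank functions.
\end{proposition}

\begin{proof}
Clearly $D_b$ is monotone, $D_b\leq D$, and $D_b=D$ on $A_+\cap I_b$. If $z\in A_+\cap I_b$ and $z\sq a+a'$, then Lemma \ref{basic}(i) gives $z=z_1+z_2$ with $z_1\sq a$ and $z_2\sq a'$. Since $0\leq z_i\leq z$, both summands lie in $I_b$, and so $D_b$ is subadditive. If $aa'=0$, then $\Her(a)$ and $\Her(a')$ are orthogonal, which gives $D_b(a)+D_b(a')\leq D_b(a+a')$. Thus $D_b$ is a subadditive rank function.

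Put $E=D-D_b$. This function is non-negative, additive on orthogonal elements, and constant on $\asymp$-classes, and it vanishes on $A_+\cap I_b$. It also satisfies \eqref{eq:generic} for all but countably many $t$, because $D$ and $D_b$ do.

For $p,q\in A_+$, write $p\equiv q$ if $p\sq q\oplus z$ and $q\sq p\oplus z$ for some $z\in I_b$. This is an equivalence relation. We claim that
\begin{equation}\label{eq:excision}
p\equiv q\quad\Longrightarrow\quad E(p)=E(q)\,.
\end{equation}

Given $p\equiv q$, we first find $q'\in A_+$ with
\begin{equation}\label{eq:step}
q'\equiv q\,,\qquad q'\sq p\,,\qquad E(q')=E(q)\,.
\end{equation}
By Lemma \ref{basic}(i), $q=q_1+q_2$ with $q_1\sq p$ and $q_2\in I_b$. Choose $t>0$ such that \eqref{eq:generic} holds for $E$ and the pair $(q_1,q_2)$, and put $q'=(q_1-tq_2)_+$. Since $(q_1-tq_2)_-\sq q_2$, this negative part lies in $I_b$, and hence $E(q')=E(q)$. By Lemma \ref{pencil}, $q'\sq q_1$ and $q\sq q'\oplus q_2$. As $q_1\leq q$ and $q_1\sq p$, this proves \eqref{eq:step}.

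Put $c_0=p$ and $c_1=q'$. For $k\geq1$, obtain $c_{k+1}$ by applying \eqref{eq:step} to $(c_k,c_{k-1})$ in place of $(p,q)$. Then $c_{k+1}\sq c_k$ for all $k$, and $E(c_k)$ equals $E(p)$ for even $k$ and $E(q)$ for odd $k$. The sequences $D(c_k)$ and $D_b(c_k)$ are non-increasing and non-negative, so their difference $E(c_k)$ converges. This proves \eqref{eq:excision}.

Now let $a'\in A_+$, $a\in\Her(a')_+$ and $\eta>0$. Choose $z\in\Her(a')\cap I_b$ with $D(z)>D_b(a')-\eta$. Since $a\equiv a+z$ and $a+z\in\Her(a')$, we have
\[
E(a)=D(a+z)-D_b(a+z)\leq D(a')-D(z)<E(a')+\eta\,.
\]
Hence $E$ is monotone for $\sq$. Finally, for $a,a'\in A_+$ and suitable $t$,
\[
E(a+a')=E((a-ta')_+)+E((a-ta')_-)\leq E(a)+E(a')\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{room}
Let $D$ be a rank function on $A$, let $x\in A$ satisfy $x^2=0$, and put $b=x^*x$. There is a map $d_0\colon I_b\to[0,\infty)$, additive on direct sums and monotone for $\sq$, such that $d_0=D$ on $\Her(b)_+$ and $d_0\leq D$ on $A_+\cap I_b$. If $D$ is subadditive, then $d_0=D$ on $A_+\cap I_b$.
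\end{lemma}

\begin{proof}
The hereditary subalgebras $B=\Her(x^*x)$ and $B'=\Her(xx^*)$ are orthogonal. Every $c\in B_+$ satisfies $c\sq xx^*$, so $c\asymp\tilde c$ for some $\tilde c\in B'_+$. For $c_1,c_2\in B_+$ we then have
\[
c_1\oplus c_2\asymp c_1+\tilde c_2\in A_+\,,\qquad D(c_1+\tilde c_2)=D(c_1)+D(c_2)\,.
\]
Thus the restriction of $D$ to $B_+$ satisfies \eqref{eq:four}. By Theorem \ref{twobytwo} it extends to a dimension function $d_0$ on $B$. Each element of $I_b$ is $\asymp$-equivalent to a matrix over $B$, and this defines $d_0$ on $I_b$.

Formula \eqref{eq:formula}, with $c_i\in B_+$, remains valid on $I_b$. Its first half and Lemma \ref{generic}(i) give $d_0\leq D$ on $A_+\cap I_b$. If $D$ is subadditive, its second half and Lemma \ref{generic}(ii) give the reverse inequality.
\end{proof}

\begin{theorem}\label{main}
Every subadditive rank function on a C$^*$-algebra $A$ extends to a unique dimension function on $A$. The extension is given by \eqref{eq:formula}.
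\end{theorem}

\begin{proof}
By Theorem \ref{twobytwo}, it suffices to fix $a_1,a_2,b_1,b_2\in A_+$ with $a_1\oplus a_2\sq b_1\oplus b_2$, and to prove that
\begin{equation}\label{eq:goal}
D(a_1)+D(a_2)\leq D(b_1)+D(b_2)
\end{equation}
for every subadditive rank function $D$. Put $e=a_1+a_2+b_1+b_2$. After restricting to $\Her(e)$, we may assume that $A=\Her(e)$. Then $D\leq D(e)$ on $A_+$, so we may also assume that $D(e)=1$.

The subadditive rank functions with $D(e)=1$ form a compact convex subset $K$ of $[0,1]^{A_+}$, and \eqref{eq:goal} defines a closed convex subset of $K$. By the Krein--Milman theorem, we may assume that $D$ is an extreme point of $K$. In this case
\begin{equation}\label{eq:extreme}
D(b)>0\quad\Longrightarrow\quad D=D_b\,.
\end{equation}
Indeed, let $E=D-D_b$ and note that $D_b(e)\geq D(b)>0$. If $E(e)>0$, then Proposition \ref{split} exhibits $D$ as a proper convex combination of $D_b/D_b(e)$ and $E/E(e)$. The latter differs from $D$, since it vanishes at $b$. So $E(e)=0$, and $E=0$ by monotonicity.

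\emph{Case 1: there is $x\in A$ with $x^2=0$ and $D(x^*x)>0$.} Put $b=x^*x$, and take $d_0$ from Lemma \ref{room}. Let $z_1,z_2\in A_+\cap I_b$ satisfy $z_i\sq a_i$. By Lemma \ref{basic}(i), $z_1\oplus z_2=w_1+w_2$ with $0\leq w_j\sq b_j$. Each $w_j$ lies in $I_b$ and is $\asymp$-equivalent to an element of $\Her(b_j)$, so $d_0(w_j)\leq D(b_j)$. Therefore
\[
D(z_1)+D(z_2)=d_0(z_1\oplus z_2)\leq d_0(w_1)+d_0(w_2)\leq D(b_1)+D(b_2)\,.
\]
Taking suprema over $z_1$ and $z_2$, and using \eqref{eq:extreme}, we obtain \eqref{eq:goal}.

\emph{Case 2: $D(x^*x)=0$ whenever $x^2=0$.} We first show that, for $a,b\in A_+$,
\begin{equation}\label{eq:prime}
ab=0\quad\Longrightarrow\quad D(a)=0\ \text{ or }\ D(b)=0\,.
\end{equation}
Suppose that $D(b)>0$, and let $z\in\Her(a)\cap I_b$. Write $z=\sum_jx_j^*x_j$ with $x_jx_j^*\in\Her(b)$. Since $x_j^*x_j\in\Her(a)$, we have $x_j^2=0$, and so $D(z)=0$. Thus $D(a)=D_b(a)=0$, as claimed.

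It follows from \eqref{eq:generic}, \eqref{eq:prime} and Lemma \ref{pencil}(i) that $D(a+b)\leq\max\{D(a),D(b)\}$ for all $a,b\in A_+$. By Lemma \ref{basic}(i) we then have $D(z)\leq D(b)$ for every $z\in A_+\cap I_b$. If $D(b)>0$, this gives $1=D_b(e)\leq D(b)$. Hence $D$ only takes the values $0$ and $1$.

Inequality \eqref{eq:goal} is now clear if $D(b_1)=D(b_2)=1$, and it follows from Lemma \ref{generic}(ii) if $D(b_1)=D(b_2)=0$. By symmetry, it remains to show that $D(b_2)=0$ forces $D(a_1)=0$ or $D(a_2)=0$.

By subadditivity and monotonicity, $J=\{y\in A\mid D(y^*y)=0\}$ is a self-adjoint two-sided ideal of $A$, possibly not closed, and $D$ vanishes on its positive elements. Choose $x=(x_{ij})\in M_2(A)$ with $x^*x=a_1\oplus a_2$ and $xx^*\in\Her(b_1\oplus b_2)$. As $x_{21}x_{21}^*+x_{22}x_{22}^*\in\Her(b_2)$, both $x_{21}$ and $x_{22}$ belong to $J$. Put $u=x_{11}x_{11}^*$ and $v=x_{12}x_{12}^*$. The diagonal entries of $x^*x$ give $D(a_1)\leq D(u)$ and $D(a_2)\leq D(v)$. The off-diagonal entry gives $x_{11}^*x_{12}=-x_{21}^*x_{22}\in J$. Hence $uv\in J$, and $D(uvu)=D(vuv)=0$. With $h=u-v$ we have
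\[
u^3\leq uh_+u+uvu\,,\qquad v^3\leq vh_-v+vuv\,.
\]
Thus $D(u)\leq D(h_+)$ and $D(v)\leq D(h_-)$. One of these bounds is zero by \eqref{eq:prime}, and the proof is complete.
\end{proof}

\begin{remark}
Subadditivity cannot be omitted. On $\mathrm{C}([0,1])$, let $D(a)=1$ if $a$ is invertible and $D(a)=0$ otherwise. This is a rank function because $[0,1]$ is connected, but it is not subadditive. Nor is it enough to require subadditivity for commuting elements, since there are $1$-quasitraces that do not extend to $2\times2$ matrices (see \cite[Section 1.1]{BR}).
\end{remark}

\section{The simplex of rank functions}\label{sec:appl}

In this last section we use Theorem \ref{main} to describe the geometry of dimension functions inside the algebra. For unital $A$, let $\RF(A)$ be the set of subadditive rank functions with $D(1)=1$, and let $\DF(A)$ be the set of dimension functions with $d(1)=1$. Both are compact convex sets under pointwise convergence. We denote by $\LDF(A)$ the set of lower semicontinuous elements of $\DF(A)$.

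\begin{theorem}\label{simplex}
Let $A$ be a unital C$^*$-algebra. Restriction to $A_+$ is an affine homeomorphism from $\DF(A)$ onto $\RF(A)$, and it maps $\LDF(A)$ onto the set of lower semicontinuous elements of $\RF(A)$. In particular:
\begin{enumerate}[{\rm (i)}]
\item $\RF(A)$ is empty or a Choquet simplex.
\item $\LDF(A)$ is dense in $\DF(A)$ if and only if every element of $\RF(A)$ is a pointwise limit, on $A_+$, of lower semicontinuous ones.
\end{enumerate}
\end{theorem}

\begin{proof}
Restriction is affine and continuous, and it is bijective by Theorem \ref{main}. By compactness it is a homeomorphism. It clearly preserves lower semicontinuity. Conversely, let $d$ extend a lower semicontinuous $D\in\RF(A)$. The formula $\bar d(a)=\sup_{\epsilon>0}d((a-\epsilon)_+)$ defines an element of $\LDF(A)$ (see \cite[Proposition 4.1]{Ror}). It agrees with $D$ on $A_+$, so $d=\bar d$ by uniqueness. Statement (ii) is now immediate, and (i) follows because $\DF(A)$ is empty or a Choquet simplex by \cite{LZ}.
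\end{proof}

The order of the cone over $\DF(A)$, and hence its facial structure, can be tested in $A$ as well.

\begin{corollary}
Let $d_1$ and $d_2$ be dimension functions on a C$^*$-algebra $A$. Then $d_2-d_1$ is a dimension function if and only if $d_1(b)-d_1(a)\leq d_2(b)-d_2(a)$ whenever $0\leq a\leq b$ in $A$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $E$ be the restriction of $d_2-d_1$ to $A_+$. If $a\in\Her(b)_+$, then $0\leq a\leq a+b\asymp b$, so $0\leq E(a)\leq E(b)$. Hence $E$ is a rank function. It satisfies \eqref{eq:generic} for all but countably many $t$, so it is subadditive by Lemma \ref{pencil}(i). If $d$ is its extension, then $d_1+d=d_2$ by uniqueness.
\end{proof}

Since Theorem \ref{main} has no continuity hypothesis, it also holds approximately, with constants that do not depend on the algebra. Call $D\colon A_+\to[0,1]$ a \emph{$\delta$-rank function} if, for all $a,b\in A_+$,
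\begin{itemize}
\item $D(a)\leq D(b)+\delta$ when $a\sq b$,
\item $D(a+b)\geq D(a)+D(b)-\delta$ when $ab=0$, and
\item $D(a+b)\leq D(a)+D(b)+\delta$.
\end{itemize}

\begin{corollary}
Given $m,n\geq1$ and $\eta>0$, there is $\delta>0$ with the following property. If $D$ is a $\delta$-rank function on any C$^*$-algebra $A$, and if $a_1\oplus\dots\oplus a_m\preceq b_1\oplus\dots\oplus b_n$ with $a_i,b_j\in A_+$, then
\[
\sum_iD(a_i)\leq\sum_jD(b_j)+\eta\,.
\]
\end{corollary}

\begin{proof}
Suppose that, for each $k$, the conclusion fails for a $\frac1k$-rank function $D_k$ on an algebra $A_k$ and for elements $a_{i,k}$ and $b_{j,k}$. Rescale these elements to have norm at most $1/k$. This changes each of their values under $D_k$ by at most $1/k$. They now define elements $a_i$ and $b_j$ of the $c_0$-sum $A=\bigoplus_kA_k$. Cuntz comparison in a $c_0$-sum can be checked coordinatewise, so $\bigoplus_ia_i\preceq\bigoplus_jb_j$.

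For a free ultrafilter $\omega$, the map $D((c_k)_k)=\lim_\omega D_k(c_k)$ is a subadditive rank function on $A$. It satisfies $\sum_iD(a_i)\geq\sum_jD(b_j)+\eta$, which contradicts Theorem \ref{main}.
\end{proof}

The rank function in this proof vanishes on every cut-down $(a-\epsilon)_+$, so its lower semicontinuous part is zero.

We finish with a class of algebras for which subadditivity need not be assumed.

\begin{theorem}\label{automatic}
Let $A$ be a unital C$^*$-algebra that admits a unital $^*$-homomorphism from $M_2(\mathbb C)\oplus M_3(\mathbb C)$. Then every rank function on $A$ extends to a unique dimension function.
\end{theorem}

\begin{proof}
Let $p_1,\dots,p_5$ be the images of the diagonal matrix units, let $x$ be the image of $e_{21}\oplus e_{21}$, and put $b=x^*x$. Then $x^2=0$, $\sum_jp_j=1$ and $p_j\sq b$ for all $j$. Hence $I_b=M_\infty(A)_+$. Given a rank function $D$, Lemmas \ref{room} and \ref{cuntz} provide a dimension function $d_0$ with $d_0\leq D$ on $A_+$, and with $d_0(a)=D(a)$ if $a\sq b$.

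Put $q_j=p_1+\dots+p_j$. We show by induction on $j$ that $D(a)\leq d_0(a)$ for all $a\in A_+$ with $a\sq q_j$. The case $j=1$ has just been noted. For $j>1$, write $a=c+c'$ with $c\sq p_j$ and $c'\sq q_{j-1}$, and put $h_t=c-tc'$. For $0<t<u$, the elements $(h_t)_+$ and $(h_u)_-$ are $\asymp$-equivalent to elements of the orthogonal corners $p_jAp_j$ and $q_{j-1}Aq_{j-1}$. Lemma \ref{pencil}(iii) and the induction hypothesis therefore give
\begin{align*}
D(a)&\leq D((h_t)_+)+D((h_u)_-)\leq d_0((h_t)_+)+d_0((h_u)_-)\\
&\leq d_0(a)+d_0((h_t)_+)-d_0((h_u)_+)\,.
\end{align*}
Taking $u=t+1$ and $t\to\infty$ completes the induction. As $q_5=1$, we conclude that $D=d_0$ on $A_+$. Uniqueness follows from Theorem \ref{twobytwo}.
\end{proof}

\begin{corollary}
Let $X$ be a compact Hausdorff space, let $B$ be a unital C$^*$-algebra of real rank zero without characters, and put $A=\mathrm{C}(X,B)$. Then every rank function on $A$ extends to a unique dimension function. If $A$ has finite radius of comparison, then every normalized rank function on $A$ is a pointwise limit of elements of $\LDF(A)$.
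\end{corollary}

\begin{proof}
By \cite{PR}, a unital C$^*$-algebra of real rank zero without characters admits a unital $^*$-homomorphism from $M_2(\mathbb C)\oplus M_3(\mathbb C)$. So does $A$, and Theorem \ref{automatic} applies. The last statement follows because finite radius of comparison implies that $\LDF(A)$ is dense in $\DF(A)$, by \cite{DS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPP} R. Antoine, J. Bosa, F. Perera and H. Petzka, \emph{Geometric structure of dimension functions of certain continuous fields}, J. Funct. Anal. \textbf{266} (2014), 2403--2423.

\bibitem{APRT} R. Antoine, F. Perera, L. Robert and H. Thiel, \emph{C$^*$-algebras of stable rank one and their Cuntz semigroups}, Duke Math. J. \textbf{171} (2022), 33--99.

\bibitem{BH} B. Blackadar and D. Handelman, \emph{Dimension functions and traces on C$^*$-algebras}, J. Funct. Anal. \textbf{45} (1982), 297--340.

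\bibitem{BR} B. Blackadar and M. R{\o}rdam, \emph{On the OpenAI resolution of the quasitrace problem for C$^*$-algebras}, arXiv:2612.08292.

\bibitem{Cu} J. Cuntz, \emph{Dimension functions on simple C$^*$-algebras}, Math. Ann. \textbf{233} (1978), 145--153.

\bibitem{DS} K. De Silva, \emph{A note on two conjectures on dimension functions of C$^*$-algebras}, arXiv:1601.03475.

\bibitem{LZ} Z. Liu and T. Zhang, \emph{The space of dimension functions on a C$^*$-algebra}, arXiv:2611.12518.

\bibitem{Ma} Y. Ma, \emph{The approximation property without the bounded approximation property in a separable Banach space and its dual}, arXiv:2611.07930.

\bibitem{ORT} E. Ortega, M. R{\o}rdam and H. Thiel, \emph{The Cuntz semigroup and comparison of open projections}, J. Funct. Anal. \textbf{260} (2011), 3474--3493.

\bibitem{PR} F. Perera and M. R{\o}rdam, \emph{AF-embeddings into C$^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{217} (2004), 142--170.

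\bibitem{Ror} M. R{\o}rdam, \emph{On the structure of simple C$^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\end{thebibliography}

\end{document}
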